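\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\def\P{{\mathbf P}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathcal{Q}}

\title{Evaluation codes from smooth quadrics of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the parameters of the code of forms of degree $s$ on a smooth quadric of $\P^n$ over $\F_q$, for all $n\geq 4$, all $q$ and all $s\leq q$. This gives, in every degree, the largest number of rational points of a hypersurface section of a smooth quadric. The maximum is reached by $s$ hyperplanes of a pencil, except on the Klein quadric when $s=\sqrt q+1$ and on the quadric threefold when $s=q\in\{3,5\}$.
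\end{abstract}

\section*{Introduction}

The evaluation codes $C_\Q(s)$ on a smooth quadric $\Q\subset\P^n$ go back to Wolfmann \cite{Wol} for the degree $s=1$. The degree $s=2$ was studied by Aubry \cite{Aub}, by Edoukou \cite{Edo3,Edo4} and by Edoukou, Hallez, Rodier and Storme \cite{EHRS}. For surfaces, Couvreur and Duursma \cite{CD} treated arbitrary degrees: the minimum distance is $(q+1-s)^2$ on the hyperbolic quadric ($s<q$) and $q^2+1-s(q+1)$ on the elliptic one ($s<q-1$). For $n\geq4$ and $s\geq 3$, the closest work known to us is that of Bartoli and Storme \cite{BS}, which concerns small degrees, with $q>9$ and $n\geq 6$. Related papers are \cite{BDFS}, on Hermitian sections of quadrics, and \cite{CJR}, on codes of higher degree from Grassmannians.

Here the results of \cite{CD} on quadrics are extended to every dimension, with no condition on the field. Write $n+1=2r+e$, where $(e,\gamma)$ is $(0,1)$, $(1,2)$ or $(2,q+1)$ according as $\Q$ is hyperbolic, parabolic or elliptic. We show that for $n\geq 4$ and $1\leq s\leq q$, the minimum distance of $C_\Q(s)$ equals
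\begin{equation}\label{EqD}
D:=(q+1-s)\,q^{r+e-2}(q^{r-1}-1)+q^{r-1}\max\{0,\ q^e+1-\gamma s\},
\end{equation}
with exactly the following exceptions. It is $q(q-\sqrt q)(q^2-\sqrt q)$ if $\Q$ is the hyperbolic quadric of $\P^5$ and $s=\sqrt q+1$, and it is $(q-1)^2$ if $n=4$ and $s=q\in\{3,5\}$. For $(r,e)=(1,2)$, formula (\ref{EqD}) is that of \cite{CD}. The bound $s\leq q$ is the exact range in which a form on $\Q$ is determined by its values. We thus obtain the analogue for quadrics of Serre's inequality \cite{Ser} in all degrees.

The proof examines the maximal linear subspaces of $\Q$ on which a form vanishes. Bounding a weight by counting the members of a covering family that lie in the zero locus is an idea of Hansen \cite{Han}. Slicing along a linear subspace of the zero locus is used in \cite{Edo4} and, for Hermitian surfaces, in \cite{BDH}. We combine these two devices with a control of orders of vanishing. In the elliptic case, this control comes from the twisted projective line of \cite{CD}.

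Section \ref{SecPre} collects known facts and constructs words of weight $D$. The counting tools are set up in Section \ref{SecGen}. They are applied to hyperbolic, elliptic and parabolic quadrics in Sections \ref{SecHyp}, \ref{SecEll} and \ref{SecPar}. The geometric consequence is stated in Section \ref{SecGeo}.

\section{Prerequisites}\label{SecPre}

Throughout, $s$ is an integer with $1\leq s\leq q$, and
$$
b:=s-1,\qquad u:=q+1-s=q-b,\qquad \pi_j:=\sharp\P^j(\F_q).
$$
Points, linear subspaces and polynomials are defined over $\F_q$ unless otherwise stated.

\subsection{Evaluation codes}

For $X\subset\P^n$, the code $C_X(s)$ consists of the values taken by the forms of degree $s$ at fixed representatives of the rational points of $X$. The \emph{weight} of a polynomial is the number of rational points at which it is nonzero. We need the following results on Reed--Muller codes.

\begin{prop}\label{RM}
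\begin{enumerate}[(i)]
\item A nonzero form of degree $s$ on $\P^m$ has weight at least $uq^{m-1}$.
\item A nonzero polynomial of degree at most $k<q$ on $\F_q^m$ has weight at least $(q-k)q^{m-1}$. If equality holds and $k\geq 1$, it is a product of equations of $k$ parallel hyperplanes.
\item If $k,m\geq2$ and equality fails in (ii), the weight is at least $(q-k)q^{m-1}+(k-1)q^{m-2}$.
\end{enumerate}
\end{prop}

\begin{proof}
See \cite{Ser,Sor} for (i), \cite{DGM} for (ii) and \cite{Gei} for (iii).
\end{proof}

\subsection{Smooth quadrics}

A smooth quadric $\Q\subset\P^n$ has an equation
\begin{equation}\label{EqQ}
\Phi:=x\cdot y+N(z)=0,\qquad x\cdot y:=x_1y_1+\cdots+x_ry_r,
\end{equation}
where $z$ stands for $e\in\{0,1,2\}$ variables and $N$ is respectively $0$, $z^2$ or an irreducible binary quadratic form. We always assume $r\geq2$. Orthogonality refers to the polar form of $\Phi$. We denote by $\Q_0\subset\P^{e+1}$ the quadric $\Phi_0:=x_1y_1+N(z)=0$. It is a pair of points, a conic or an elliptic quadric surface, and it has $q^e+1$ rational points.

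The subspaces of dimension $r-1$ contained in $\Q$ are its \emph{generators}. Those of dimension $r-2$ will be called \emph{walls}. Two generators are \emph{adjacent} if they meet in a wall. The following facts are classical (see \cite[Chapter 22]{HT}).
\begin{enumerate}[(Q1)]
\item $\sharp\Q(\F_q)=(q^{r+e-1}+1)\pi_{r-1}$. Every point lies on the same number $\nu$ of generators, so there are $(q^{r+e-1}+1)\nu$ generators.
\item A point of $\Q$ outside a generator $\Pi$ lies on exactly one generator adjacent to $\Pi$.
\item Given a wall $H$ in a generator $\Pi$, the coordinates in (\ref{EqQ}) can be chosen so that $\Pi=\{y=z=0\}$ and $H=\Pi\cap\{x_1=0\}$. Then $H^\perp=\{y_2=\cdots=y_r=0\}$, and $\Q\cap H^\perp$ is the cone with vertex $H$ over $\Q_0$. The generators through $H$ are the spaces $\langle H,v\rangle$ with $v\in\Q_0(\F_q)$. Moreover $\langle H,v\rangle^\perp=\langle H,T_v\rangle$, where $T_v$ is the tangent space of $\Q_0$ at $v$.
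\end{enumerate}

The next lemma is the bound of \cite{CD} with multiplicities taken into account.

\begin{lem}\label{Base}
Let $e\geq1$ and let $F$ be a form of degree $k\leq q$ not divisible by $\Phi_0$. The multiplicities of $F_{|\Q_0}$ at the rational points of $\Q_0$ add up to at most $\gamma k$.
\end{lem}

\begin{proof}
For $e=1$ this is B\'ezout's theorem. For $e=2$, identify $\Q_0$ over $\F_{q^2}$ with $\P^1\times\P^1$, the Frobenius map being $(\xi,\eta)\mapsto(\eta^q,\xi^q)$. The rational points lie on the irreducible curve $\Gamma:\eta=\xi^q$, which is the twisted line of \cite{CD}. The divisor of $F$ has bidegree $(k,k)$. If it contained $\Gamma$, it would also contain the conjugate curve $\xi=\eta^q$, and then $k\geq q+1$. So it meets $\Gamma$ properly, with intersection number $k(q+1)$.
\end{proof}

\subsection{The dimension and the words given by pencils}

\begin{prop}\label{Upper}
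The code $C_\Q(s)$ has dimension $K:=\binom{n+s}{n}-\binom{n+s-2}{n}$. It contains a word of weight $D$, given by $s$ hyperplanes of a pencil.
\end{prop}

\begin{proof}
For the dimension, we show that a form $f$ of degree $s$ vanishing on $\Q(\F_q)$ is a multiple of $\Phi$. This is clear on $\P^1\times\P^1$. If $n\geq4$, then $\Q$ has more than $q$ smooth hyperplane sections containing rational lines, and $f$ vanishes on them by induction. A divisor of degree $2s$ cannot contain more than $s$ irreducible quadrics, so $f$ vanishes on $\Q$.

Now let $f(x_1,y_1,z)$ define $s$ distinct hyperplanes of a pencil of $\P^{e+1}$. They miss $uq^e$ points of $\P^{e+1}$, of which $c$, say, lie on $\Q_0$. The equation $x_2y_2+\cdots+x_ry_r=t$ has $q^{r-2}(q^{r-1}-1)$ solutions for $t\neq0$, and $q^{r-1}$ more for $t=0$. Hence $f$ has weight $uq^{r+e-2}(q^{r-1}-1)+cq^{r-1}$ on $\Q$.

It remains to reach $c=\max\{0,q^e+1-\gamma s\}$. This is immediate for $e=0$. For $e=1$, take a point off the conic lying on $\lfloor (q+1)/2\rfloor$ secants. Use these first, followed by the tangent through the point if $q$ is even. For $e=2$, use non-tangent planes through a line which has no rational point on $\Q_0$ if $s<q$, and through a tangent line if $s=q$.
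\end{proof}

\section{Generators contained in a hypersurface}\label{SecGen}

In Sections \ref{SecGen} to \ref{SecPar}, $f$ is a form of degree $s$ which is not a multiple of $\Phi$. We denote by $S\subset\Q(\F_q)$ its support, which is non-empty, and set $w:=\sharp S$ and $W:=q^{2-r}w$.

A generator is \emph{empty} if it does not meet $S$. By Proposition \ref{RM}(i), $f$ then vanishes identically on it. Let $L$ be the number of empty generators. For a wall $H$, let $\ell_H$ and $m_H=q^e+1-\ell_H$ be the numbers of empty and non-empty generators through $H$.

\subsection{The order along a wall}

\begin{defn}
The \emph{order} $k_H$ is the supremum of the integers $k$ such that, modulo $\Phi$, the restriction of $f$ to $H^\perp$ lies in the $k$--th power of the ideal of $H$. We set $j_H:=k_H-1$.
\end{defn}

In the coordinates of (Q3), write
\begin{equation}\label{Expand}
f_{|H^\perp}=\sum_\alpha x_2^{\alpha_2}\cdots x_r^{\alpha_r}\,f_\alpha(x_1,y_1,z).
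\end{equation}
If $\Phi_0$ divides every $f_\alpha$, then $k_H=\infty$ and $f$ vanishes on $\Q\cap H^\perp$. Otherwise $k_H\leq s$ is the least degree of an $f_\alpha$ not divisible by $\Phi_0$. We denote by $F_H$ such a coefficient of degree $k_H$. Note that $k_H\geq1$ if and only if $H$ misses $S$.

On any generator through $H$, the form $f$ vanishes to order at least $k_H$ along $H$. Therefore
\begin{equation}\label{SumK}
\sum_{H\subset\Pi'}k_H\leq s\qquad\text{for every non-empty generator }\Pi'.
\end{equation}
If $k_H\geq1$, set $w_H:=q^{2-r}\,\sharp(S\cap H^\perp)$. On the affine space $\Pi'\setminus H$, the form $f$ gives a polynomial of degree at most $s-k_H$. So Proposition \ref{RM}(ii) and (Q2) yield
\begin{equation}\label{Slice}
w_H\geq m_H(u+j_H)\quad\text{if }1\leq k_H<\infty,\qquad\qquad W=\sum_{H\subset\Pi}w_H\quad\text{if $\Pi$ is empty}.
\end{equation}

\begin{lem}\label{Count}
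\begin{enumerate}[(i)]
\item Let $\omega$ be a function on the empty generators and let $c\geq0$. If $\sum_{\Pi\supset H}\omega(\Pi)\leq ck_H$ for every wall $H$ of a non-empty generator, then $\sum_\Pi\omega(\Pi)\leq cs\nu$.
\item We have $W\geq u(q^{r+e-1}+1-L/\nu)$. In particular, $W\geq u(q^{r+e-1}-b)$ if $L\leq s\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a point of $S$. The $\nu$ generators through it are non-empty, and each empty generator is adjacent to exactly one of them. Thus (i) follows from (\ref{SumK}). For (ii), we have $\nu w=\sum_{\Pi'}\sharp(S\cap\Pi')$, and each non-empty generator contributes at least $uq^{r-2}$.
\end{proof}

\subsection{Simple and multiple generators}

In this subsection $e\geq1$. An empty generator $\Pi$ is \emph{multiple} if $f_{|\Pi^\perp}$ vanishes to order at least two along $\Pi$, and \emph{simple} otherwise. Let $L_1$ and $L_2$ be the numbers of simple and of multiple generators. For $\Pi=\{y=z=0\}$, being simple means that the part of $f(x,0,z)$ which is linear in $z$ contains a term $z_ig(x)$ with $g\neq0$. The form $g$ has degree $b$.

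\begin{lem}\label{Simple}
\begin{enumerate}[(i)]
\item If a wall $H$ lies on $\ell'$ simple and $\ell''$ multiple generators, then $\ell'+2\ell''\leq\gamma k_H$. Consequently $L_1+2L_2\leq\gamma s\nu$.
\item If $\Pi$ is simple and $H\subset\Pi$, then $j_H$ is at most the multiplicity of $H$ in $g$. Consequently $\sum_{H\subset\Pi}j_H\leq b$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume that $k_H$ is finite. If $\langle H,v\rangle$ is empty, then $F_H(v)=0$. If it is multiple, then the restriction of $F_H$ to $T_v$ vanishes to order at least two at $v$, hence so does its restriction to $\Q_0$. Apply Lemma \ref{Base}, then Lemma \ref{Count}(i).

(ii) After a change of the variables $x,y$, we have $H=\Pi\cap\{x_1=0\}$. If $x_1^c$ divides $g$ exactly, then some $f_\alpha$ of degree $c+1$ contains the monomial $z_ix_1^c$. No multiple of $\Phi_0$ contains this monomial, so $k_H\leq c+1$.
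\end{proof}

Consider the concave quadratic function
$$
\varphi(j):=\big(q^e+1-\gamma(j+1)\big)(u+j).
$$
By (\ref{Slice}) and Lemma \ref{Simple}(i), we have $w_H\geq\varphi(j_H)$ whenever $1\leq k_H<\infty$. A direct computation gives $\varphi(0)=u(q^e-q^{e-1})$, $\varphi(b)=q(q^e+1-\gamma s)\leq\varphi(0)$ and
\begin{equation}\label{Target}
q^{2-r}D=(\pi_{r-1}-1)\varphi(0)+\max\{0,\varphi(b)\}.
\end{equation}

\begin{prop}\label{Concave}
If there is a simple generator and $\gamma s\leq q^e+1$, then $w\geq D$.
\end{prop}

\begin{proof}
Let $\Pi$ be simple and $J:=\sum_{H\subset\Pi}j_H\leq b$. For any value of $s$, we have
\begin{equation}\label{Quad}
W\geq\sum_{H\subset\Pi}\varphi(j_H)=(\pi_{r-1}-1)\varphi(0)+\varphi(J)+\gamma\Big(J^2-\sum_{H\subset\Pi}j_H^2\Big).
\end{equation}
The last term is non-negative, and $\varphi(J)\geq\varphi(b)$ by concavity. As $\varphi(b)\geq0$ by assumption, the result follows from (\ref{Target}).
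\end{proof}

\section{Codes from hyperbolic quadrics}\label{SecHyp}

Here $e=0$. A wall lies on two generators, so $\ell_H\leq k_H$ for every wall of a non-empty generator. Lemma \ref{Count} gives
\begin{equation}\label{HypFirst}
L\leq s\nu\qquad\text{and}\qquad w\geq uq^{r-2}(q^{r-1}-b).
\end{equation}
For $r=2$, this lower bound is the minimum distance $u^2$ found in \cite{CD}. It can also be attained for $r=3$.

\begin{exmp}\label{Baer}
Let $r=3$ and $q=b^2$, and take $f=\sum_{i=1}^3(x_iy_i^b+x_i^by_i)$. This is the polar form evaluated at a point and at its conjugate over $\F_b$. Under the Klein correspondence, $S$ is therefore the set of lines of $\P^3$ which are skew to their conjugate. Two vectors of $\F_q^4$ span such a line if and only if their four components with respect to a basis of $\F_q/\F_b$ form a basis of $\F_b^4$. This gives the classical count
$$
w=\frac{\sharp GL_4(\F_b)}{\sharp GL_2(\F_q)}=(b^4-b)(b^4-b^3)=uq(q^2-b),
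$$
which is smaller than $D=uq(q^2-1)$.
\end{exmp}

\begin{thm}\label{ThmHyp}
Let $\Q\subset\P^{2r-1}$ be a hyperbolic quadric, with $r\geq3$, and let $1\leq s\leq q$. The code $C_\Q(s)$ has parameters $[(q^{r-1}+1)\pi_{r-1},K,d]$, where
$$
d=\begin{cases}
q^{2r-2}&\text{if }s=1,\\
q(q-\sqrt q)(q^2-\sqrt q)&\text{if }r=3\text{ and }s=\sqrt q+1,\\
(q+1-s)(q^{2r-3}-q^{r-2})&\text{otherwise.}
\end{cases}
$$
\end{thm}

\begin{proof}
For $s\leq2$, and in the second case, the result follows from (\ref{HypFirst}), Proposition \ref{Upper} and Example \ref{Baer}. So we assume that $b\geq2$ and $w<uq^{r-2}(q^{r-1}-1)$, and we prove that $r=3$ and $q=b^2$.

\medbreak
\noindent{\it Step 1. Choice of an empty generator.}
By Lemma \ref{Count}(ii), $L>0$. The adjacency graph of the generators is regular of degree $\pi_{r-1}$, and its second largest eigenvalue is $\pi_{r-2}-1$ \cite[Theorem 9.4.3]{BCN}. These two numbers differ by $q^{r-1}+1$. Splitting the indicator vector of the empty generators into a constant part and an orthogonal part, we see that they induce a subgraph of average degree at most $\pi_{r-2}-1+L/\nu$. By (\ref{HypFirst}), some empty generator $\Pi=\{y=0\}$ has $\pi_{r-2}+\delta$ empty neighbours, with $\delta\leq b$.

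The walls of $\Pi$ are the $H_a=\{x\cdot a=0\}$ with $a\in\P^{r-1}(\F_q)$, and its neighbours are the $\Pi_a=\{(x,ta):x\cdot a=0\}$. Let $Y$ be the set of those $a$ for which $\Pi_a$ is empty. Write
$$
f=y\cdot\theta(x)+(\text{terms of degree at least }2\text{ in }y).
$$
On the affine space $\Pi_a\setminus H_a$, the form $f$ is a polynomial of degree at most $b$, whose part of degree $b$ is $h_a:=(a\cdot\theta)_{|H_a}$. In particular $h_a=0$ for $a\in Y$.

Call $a$ \emph{minimal} if $\sharp(S\cap\Pi_a)=uq^{r-2}$. By Proposition \ref{RM}(ii), $h_a$ is then a nonzero multiple of the $b$--th power of a linear form. Let $\mu$ be the number of points which are neither minimal nor in $Y$. By (Q2) and Proposition \ref{RM}(iii), we have $w\geq(q^{r-1}-\delta)uq^{r-2}+\mu(b-1)q^{r-3}$. Hence
\begin{equation}\label{Mu}
2\leq\delta\leq b\qquad\text{and}\qquad\mu<uq\,\frac{\delta-1}{b-1}\leq uq.
\end{equation}

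\medbreak
\noindent{\it Step 2. The axis of a minimal point.}
Let $\Lambda$ be a line of $\P^{r-1}$. The walls $H_a$ with $a\in\Lambda$ have a common hyperplane $M_\Lambda$. In coordinates where $\Lambda=\{(a_1:a_2:0:\cdots:0)\}$, we have
$$
h_a(ta_2,-ta_1,x_3,\ldots,x_r)=\sum_{i=0}^bt^i\,c_i(a_1,a_2;x_3,\ldots,x_r),
$$
where $c_i$ is homogeneous of degree $i+1$ in $(a_1,a_2)$. Let $\kappa(\Lambda)$ be the least $i$ with $c_i\neq0$, or $\infty$ if there is none. For $a\in\Lambda$, the order of $h_a$ along $M_\Lambda$ is at least $\kappa(\Lambda)$, with equality for all but at most $\kappa(\Lambda)+1$ points. It follows that
\begin{equation}\label{Kappa}
\sharp(Y\cap\Lambda)\leq\kappa(\Lambda)+1,\qquad\text{and}\qquad\sum_{\Lambda\ni a}\kappa(\Lambda)\leq b\quad\text{if }h_a\neq0.
\end{equation}
Let $a$ be minimal. Since $h_a$ is a power of a linear form, at most one of the $\pi_{r-2}$ lines through $a$ has $\kappa>0$. Each of the others contains at most one point of $Y$. So this line exists and contains at least $\delta+1$ points of $Y$. We call it the \emph{axis} of $a$. An axis contains at most $q-\delta$ minimal points, and it is the axis of each of them.

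\medbreak
\noindent{\it Step 3. The case $r\geq4$.}
Consider a plane containing the axis of a minimal point $a$. Counting $Y$ along the lines through $a$ shows that this plane contains at least $q+1+\delta$ points of $Y$. Any minimal point of the plane thus lies on a line of the plane with two points of $Y$, and this line is its axis. Hence any two axes meet. So the axes are concurrent or coplanar, and there are at most $\pi_{r-2}$ of them. They carry at most $(q-2)\pi_{r-2}=q^{r-1}-1-\pi_{r-2}$ minimal points. But there are $q^{r-1}-\delta-\mu$ minimal points, and $\delta+\mu<b+uq<\pi_{r-2}$. This contradiction shows that $r=3$.

\medbreak
\noindent{\it Step 4. Many axes have $\kappa=b$.}
Let $\tau$ be the number of axes with $\kappa=b$. On an axis $\Lambda$ with $\kappa<b$, the order of $h_a$ at $M_\Lambda$ exceeds $\kappa$ when $a$ is minimal or in $Y$. So $\Lambda$ contains at most $\kappa-\delta$ minimal points. It also contains at least $q-\kappa\geq u$ points where the order is exactly $\kappa$. These are among the $\mu$ points of Step 1 and satisfy $h_a\neq0$. By (\ref{Kappa}), the sum of $\kappa-\delta$ over the axes through such a point is at most $b-\delta$. Hence at most $\mu(b-\delta)/u$ minimal points have an axis with $\kappa<b$. Counting the points outside $Y$ and using (\ref{Mu}), we get
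\begin{equation}\label{Tau}
q^2-\delta\leq\tau(q-\delta)+\mu\,\frac{b-\delta}{u}+\mu<(q-\delta)\Big(\tau+q\,\frac{\delta-1}{b-1}\Big).
\end{equation}
As $q^2-\delta>(q-\delta)(q+\delta)$, this gives $\tau>\delta+q(b-\delta)/(b-1)\geq b$.

If $q=3$, then $b=\delta=2$ and (\ref{Tau}) gives $\tau\geq5$. But at most four lines can each contain three or more of the six points of $Y$. So $q\geq4$.

\medbreak
\noindent{\it Step 5. The shape of $\theta$.}
Now $\Pi$ is a plane and the $M_\Lambda$ are points. Call $M_\Lambda$ a \emph{centre} if $\Lambda$ is an axis with $\kappa=b$. There are at least $b+1$ centres. On every line through a centre, rational or not, $h_a$ vanishes at this centre to order at least $b$. Put two centres at $(1:0:0)$ and $(0:1:0)$, use affine coordinates $(\xi:\eta:1)$, and set
$$
A:=\theta_1-\xi\theta_3,\qquad B:=\theta_2-\eta\theta_3,
$$
so that $h_a=a_1A+a_2B$ on $H_a$. The two chosen centres force $A=A(\xi)$ and $B=B(\eta)$. The part of degree $b$ of $\theta_3$ must then vanish, so $A$ and $B$ have degree at most $b$. They are nonzero because $\kappa$ is finite. Each has at least two rational roots, because an axis contains three points of $Y$. The other centres impose the following conditions.
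\begin{enumerate}[(a)]
\item If $(1:\lambda:0)$ is a centre, then $B(\lambda\xi+c)-\lambda A(\xi)$ is independent of $\xi$ for every $c$.
\item If $(\xi_0:\eta_0:1)$ is a centre, then $(\eta-\eta_0)A-(\xi-\xi_0)B$ is homogeneous of degree $b+1$ in $\xi-\xi_0$ and $\eta-\eta_0$. So only the exponents $1$ and $b$ occur in the expansions of $A$ at $\xi_0$ and of $B$ at $\eta_0$.
\end{enumerate}
If there is an affine centre, move it to the origin. If there is none, (a) holds for $b-1$ nonzero values of $\lambda$. The coefficients of $A$ and $B$ then satisfy $B_i\lambda^{i-1}=A_i$ for these values and all $i\geq1$, so they vanish for $2\leq i\leq b-1$. In both cases
$$
A=\alpha\xi^b+\alpha'\xi+\alpha'',\qquad B=\beta\eta^b+\beta'\eta+\beta'',\qquad\alpha\beta\neq0.
$$
If $b\geq3$, there is a centre other than the origin and the two chosen ones. Applying (a) or (b) to it gives $\binom bi=0$ in $\F_q$ for $2\leq i\leq b-1$, and hence for $i=1$ by symmetry. So either $b=2$ or $b$ is a power of the characteristic.

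Set $\rho:=1+\gcd(b-1,q-1)$. Each of $A$ and $B$ has at most $\rho$ rational roots. This is clear for $b=2$. Otherwise, the differences of the roots of $A$ are roots of $\alpha\xi^b+\alpha'\xi$, and likewise for $B$.

We now count the lines with $h_a=0$. Apart from the line at infinity, they are at most $\rho$ vertical lines and the lines $\eta=\lambda\xi+c$ with $B(\lambda\xi+c)=\lambda A(\xi)$. For the latter $\beta\lambda^b=\alpha\lambda$, which leaves at most $\rho$ slopes. Evaluating at a rational root of $A$ leaves at most $\rho$ values of $c$ for each slope. Therefore
$$
q+3\leq\sharp Y\leq\rho^2+\rho+1.
$$
If $b=2$, then $\rho=2$ and $q=4$. Otherwise $b$ and $q$ are powers of $\rho$ with $1<b<q<\rho^3$. In both cases $q=b^2$.
\end{proof}

\section{Codes from elliptic quadrics}\label{SecEll}

Here $e=2$ and $\gamma=q+1$.

\begin{thm}\label{ThmEll}
Let $\Q\subset\P^{2r+1}$ be an elliptic quadric, with $r\geq2$, and let $1\leq s\leq q$. The code $C_\Q(s)$ has parameters $[(q^{r+1}+1)\pi_{r-1},K,d]$, where
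$$
d=\begin{cases}
(q+1-s)q^{2r-1}-(q+s-1)q^{r-1}&\text{if }s<q,\\
q^{2r-1}-q^r&\text{if }s=q.
\end{cases}
$$
\end{thm}

\begin{proof}
The stated value is $D$, so by Proposition \ref{Upper} it is enough to prove that $w\geq D$.

\medbreak
\noindent{\it Case 1. There is a simple generator $\Pi$.}
Proposition \ref{Concave} settles $s<q$. For $s=q$, we need $W\geq(\pi_{r-1}-1)\varphi(0)$. This holds if at most one wall of $\Pi$ has $j_H>0$. It follows from (\ref{Quad}) if $J\leq q-2$, since then $\varphi(J)>0$. In the remaining case $J=q-1\geq2$ and $J^2-\sum j_H^2\geq2(q-2)$. The last two terms of (\ref{Quad}) then add up to at least
$$
-q(q-1)+2(q+1)(q-2)=q^2-q-4>0.
$$

\medbreak
\noindent{\it Case 2. No generator is simple, and the walls of some empty generator $\Pi$ all have finite order.}
By Lemma \ref{Simple}(i) and (\ref{Slice}), each wall of $\Pi$ satisfies
$$
w_H\geq\Big(q^2+1-\frac{q+1}{2}\,k_H\Big)(u+k_H-1),\qquad 1\leq k_H\leq s.
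$$
The right-hand side is concave in $k_H$. It exceeds $\varphi(0)=u(q^2-q)$ for $k_H=1$. For $k_H=s$, it exceeds $\varphi(0)$ by $q\big(2+s(q-3)/2\big)>0$. Hence $W\geq\pi_{r-1}\varphi(0)$, which is enough by (\ref{Target}).

\medbreak
\noindent{\it Case 3. Every empty generator has a wall of infinite order.}
Then $f$ vanishes on the variety $\Q\cap\Pi^\perp$ for every empty $\Pi$. Let $H$ be a wall of finite order. If $\langle H,v\rangle$ is empty, then $F_H$ vanishes on $T_v\cap\Q_0$, which consists of one line of each ruling, defined over $\F_{q^2}$. No such line contains two rational points, and $F_H$ has bidegree $(k_H,k_H)$. So $\ell_H\leq k_H$. By Lemma \ref{Count},
$$
W\geq u(q^{r+1}-b)\geq u(q^{r+1}-q)=\pi_{r-1}\varphi(0).\qedhere
$$
\end{proof}

\section{Codes from parabolic quadrics}\label{SecPar}

Here $e=1$, $\gamma=2$ and $\varphi(0)=u(q-1)$. A wall $H$ of a simple generator is called \emph{light} if $w_H<u(q-1)$. Since $m_H\geq q-1-2j_H$, a light wall satisfies $m_H(u+j_H)<u(m_H+2j_H)$. Thus
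\begin{equation}\label{Light}
j_H\geq1\qquad\text{and}\qquad q-1-2j_H\leq m_H\leq2u-1\qquad\text{if $H$ is light}.
\end{equation}

\subsection{Reduction to the threefold}

\begin{lem}\label{Reduce}
Assume that $w<D$. Then $s>u$ and $r=2$. Moreover, simple generators exist, and each of them has at least two light walls.
\end{lem}

\begin{proof}
If no generator is simple, then $L\leq s\nu$ by Lemma \ref{Simple}(i), so $W\geq u(q^r-b)=u(q^r-q)+u^2$. As $u^2\geq q(2u-q-1)=\varphi(b)$, this contradicts $w<D$. So there is a simple generator, and $s>u$ by Proposition \ref{Concave}. The assumption now reads $W<(\pi_{r-1}-1)u(q-1)$. By (\ref{Slice}), every simple generator has at least two light walls.

Suppose that $r\geq3$. Let $\Pi=\{y=z=0\}$ be simple and write
$$
f=y\cdot\theta(x)+zg(x)+(\text{terms of degree at least }2\text{ in }y,z).
$$
By Lemma \ref{Simple}(ii), two light walls $H_1,H_2$ of $\Pi$ are components of $g$, so $b\geq2$. At least $\pi_{r-1}-b$ walls of $\Pi$ are not components of $g$, and none of them is light. Among them, at least $\pi_{r-1}-(q+1)-(b-2)\geq q^2-b+2$ do not contain $H_1\cap H_2$. Let $H=\{x\cdot a=0\}$ be one of these. Then $g_{|H}$ is nonzero and has two non-proportional linear factors.

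Once $H$ is removed, the generators through $H$ other than $\Pi$ are the affine spaces $\{(x,a,z):x\cdot a=-z^2\}$, indexed by $z\in\F_q$. On such a space $f$ has degree at most $b$, and its part of degree $b$ is $(a\cdot\theta+zg)_{|H}$. If none of them is empty, then $w_H\geq uq$. If the one indexed by $z_0$ is empty, then on the others the part of degree $b$ is $(z-z_0)g_{|H}$, which is not a power of a linear form. Proposition \ref{RM} then gives $w_H\geq(q-1)\big(u+(b-1)/q\big)$. In both cases
$$
w_H-u(q-1)\geq\min\Big\{u,\ \frac{(q-1)(b-1)}{q}\Big\}\geq\frac{(b-1)\,u(q-1)}{q^2-b+2},
$$
because $q^2-b+2$ exceeds both $(b-1)(q-1)$ and $uq$. Summing over the walls gives $W\geq(\pi_{r-1}-1)u(q-1)$, a contradiction.
\end{proof}

\subsection{The quadric threefold}

Let $r=2$. The generators are lines, the walls are points, and $\nu=q+1$. Two points are \emph{collinear} if they are joined by a line of $\Q$. For $s>u$, we have $D=uq(q-1)$. By (\ref{SumK}), a non-empty line $\Lambda$ satisfies
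\begin{equation}\label{Excess}
\sharp(S\cap\Lambda)\geq u+\sum_{P\in\Lambda\setminus S}j_P.
\end{equation}
For a simple line $\Lambda$, set $E(\Lambda):=\sum_{P\in\Lambda}m_Pj_P/\ell_P$.

\begin{lem}\label{Eps}
Let $0\leq\varepsilon<u/2$ and assume that $E(\Lambda)\geq\varepsilon$ for every simple line $\Lambda$. Then
$$
w\geq uq(q-1)+2s\varepsilon-u(s-u).
$$
If equality holds, then $L_2=0$, $L_1=2s(q+1)$ and $E(\Lambda)=\varepsilon$ for every simple line.
\end{lem}

\begin{proof}
Sum (\ref{Excess}) over the non-empty lines. A point $P\notin S$ with $m_P>0$ contributes $m_Pj_P$, and it lies on at most $\ell_P$ simple lines. Hence
$$
(q+1)w-u(q+1)(q^2+1)\geq-u(L_1+L_2)+\sum_{\Lambda\text{ simple}}E(\Lambda)\geq-(u-\varepsilon)(L_1+2L_2).
$$
Since $L_1+2L_2\leq2s(q+1)$ and $u<2(u-\varepsilon)$, both assertions follow.
\end{proof}

\begin{lem}\label{Three1}
If $s<q$, then $w\geq D$.
\end{lem}

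\begin{proof}
Suppose that $w<D$. By Lemma \ref{Reduce}, $\Delta:=s-u\geq1$. We have $u\geq2$, $q+1=2u+\Delta$ and $s\geq\Delta+2$. By Lemma \ref{Eps}, it is enough to show that $E(\Lambda)\geq u\Delta/(2s)$ for every simple line $\Lambda$. Let $P_1,P_2$ be light points of $\Lambda$, and recall that $j_P\geq(\ell_P-2)/2$.

If one of the two points has $m=2u-1$, then it has $\ell=\Delta+1$ and $j\geq\max\{1,(\Delta-1)/2\}\geq\Delta/3$. Thus
$$
E(\Lambda)\geq\frac{(2u-1)\Delta}{3(\Delta+1)}\geq\frac{u\Delta}{2s}.
$$
Otherwise, by (\ref{Light}), both have $\ell\geq\Delta+2$, hence $j/\ell\geq\Delta/(2\Delta+4)\geq\Delta/(2s)$. Moreover $m_{P_1}+m_{P_2}\geq2(q-1)-2b=2u-2\geq u$, by (\ref{Light}) and Lemma \ref{Simple}(ii). Again $E(\Lambda)\geq u\Delta/(2s)$.
\end{proof}

\begin{lem}\label{Three2}
If $s=q$ is even, then $w\geq q(q-1)$.
\end{lem}

\begin{proof}
Suppose not, so that Lemma \ref{Reduce} applies. By (\ref{Light}), a light point has either $m=0$ and $j\geq q/2$, or $m=1$ and $j\geq\max\{1,q/2-1\}$. A simple line has at least two light points and satisfies $\sum j\leq q-1$. So $q\geq4$, and the line has at most one point with $m=0$. It therefore has a point with $m=1$, and $E\geq(q-2)/(2q)$. Lemma \ref{Eps} gives $w\geq q(q-1)-1$, so equality holds there.

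Consequently there are $2q(q+1)$ empty lines, all simple. Each has one point with $m=0$, one point with $m=1$, and $q-1$ points with $j=0$, which have $\ell\leq2$. So the set $C$ of points with $m=0$ consists of $2q$ pairwise non-collinear points, and there are $2(q+1)$ points with $\ell=q$. A point $P\notin C$ is collinear with exactly $\ell_P$ points of $C$.

As $q$ is even, the polar form of $\Phi$ has a radical, the nucleus, and every line through the nucleus contains exactly one point of $\Q$. The orthogonal of three pairwise non-collinear points is a line or a plane through the nucleus. So $1$ or $q+1$ points are collinear with all three.

Fix two points of $C$, and let $t$ be the number of points with $\ell=q$ collinear with both. Counting over the third point of $C$ shows that $t(q-2)$ is a sum of $2q-2$ terms equal to $1$ or $q+1$. Thus $t>1$ and $2t\equiv2\pmod q$, so $t\geq q/2+1$. But the average of $t$ over the pairs of $C$ is
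$$
2(q+1)\binom q2\Big/\binom{2q}2=\frac{q^2-1}{2q-1}<\frac q2+1,
$$
a contradiction.
\end{proof}

\begin{lem}\label{Three3}
If $s=q\geq7$ is odd, then $w\geq q(q-1)$.
\end{lem}

\begin{proof}
Suppose not, and set $\sigma:=(q-1)/2$.

\medbreak
\noindent{\it Step 1. A graph.}
By Lemma \ref{Reduce}, (\ref{Light}) and Lemma \ref{Simple}(ii), a simple line has exactly two light points. They have $j=\sigma$ and $m\leq1$, and the other points of the line have $j=0$. We regard the light points as the \emph{vertices} of a graph whose \emph{edges} are the simple lines. Call a vertex \emph{full} if $m=0$. By Lemma \ref{Simple}(i), a full vertex lies on $q+1$ edges. Any other vertex lies on $q$ edges, or on $q-1$ edges and one multiple line.

An edge with a non-full end has $E\geq\sigma/q$. By Lemma \ref{Eps}, this cannot hold for every edge. So there is an edge whose two ends $P$ and $R$ are full.

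An edge meets at least $(q-1)^2$ non-empty lines, and these partition $S$. Since $w<(q-1)^2+2\sigma$, inequality (\ref{Excess}) shows that
\begin{equation}\label{Star}
\text{the non-empty lines meeting a given edge carry at most one vertex in total.}
\end{equation}
Every non-empty line meets one of the $q+1$ edges through $P$. Hence at most $q+1$ vertices are not full.

\medbreak
\noindent{\it Step 2. The neighbours of $P$ form a conic.}
Take the coordinates of (Q3) for $H=P$. Modulo $\Phi_0$, expansion (\ref{Expand}) reads $\sum_{i=0}^\sigma x_2^{\sigma-i}F_i$, where $\deg F_i=\sigma+1+i$ and $F_0\neq0$. All the $F_i$ vanish at the $q+1$ rational points of the conic $\Q_0$, and these points make up the whole divisor of $F_0$. Therefore
$$
f_{|P^\perp}\equiv F_0\,G\pmod{\Phi_0},\qquad G=x_2^\sigma+G_1(x_1,y_1,z)\,x_2^{\sigma-1}+\cdots,
$$
with $G_1$ linear. Consider an edge through $P$, with other end $P_1$. After a change of the variables $x_1,y_1,z$, this edge is $\{y=z=0\}$, and its form $g$ is a nonzero constant times the restriction of $x_1^\sigma G$. By Lemma \ref{Simple}(ii), the restriction of $G$ to the edge has a root of multiplicity $\sigma$ at $P_1$. Comparing the coefficients of $x_2^{\sigma-1}$ shows that $\sigma x_2+G_1$ vanishes at $P_1$.

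As $\sigma\neq0$ in $\F_q$, the $q+1$ neighbours of $P$ lie in a plane of $P^\perp$ which avoids $P$. They are thus the rational points of a smooth conic $\mathcal C$, and they are pairwise non-collinear. Since $q$ is odd, the line orthogonal to this plane meets $\Q$ in $P$ and in one other point $P'$. Any further point of $\Q$ is collinear with at most two points of $\mathcal C$.

The line $RP'$ is an edge, because $R$ is full. By (\ref{Star}), at most one of the lines joining $P'$ to $\mathcal C$ is non-empty. So $\ell_{P'}>2$, hence $j_{P'}>0$ and $P'$ is a vertex.

\medbreak
\noindent{\it Step 3. Counting the vertices.}
Let $V$ be the number of vertices, and let $t$ be the number of points of $\mathcal C$ lying on a multiple line. Then $t\leq L_2$ and $t\leq q$. As $R\in\mathcal C$ is full, the degrees of the points of $\mathcal C$ add up to at least $q^2+q+1-t$. At most $2(q+1)$ of these edges end in $P$ or $P'$, and at most two end in any other vertex. Hence
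$$
2V\geq2(q+3)+(q^2-q-1-t)=q^2+q+5-t.
$$
On the other hand, summing the degrees of all the vertices gives
$$
(q+1)V-2(q+1)\leq2L_1\leq4q(q+1)-4t.
$$
The two inequalities yield $q(q-7)+1\leq t(q-7)/(q+1)$, which is false for $q\geq7$.
\end{proof}

The fields $\F_3$ and $\F_5$ are true exceptions.

\begin{exmp}\label{Sporadic}
Let $\Q$ be given by $X_0^2+\cdots+X_4^2=0$. Over $\F_3$, the support of $X_0X_1X_2$ consists of the $4$ points $(1:\pm1:\pm1:0:0)$. Over $\F_5$, five nonzero squares have sum zero only if they are equal. So the support of $X_0X_1X_2X_3X_4$ consists of the $16$ points $(1:\pm1:\pm1:\pm1:\pm1)$. In both cases $s=q$ and $w=(q-1)^2$.
\end{exmp}

\subsection{The parameters of the codes}

\begin{thm}\label{ThmPar}
Let $\Q\subset\P^{2r}$ be a parabolic quadric, with $r\geq2$, and let $1\leq s\leq q$. The code $C_\Q(s)$ has parameters $[\pi_{2r-1},K,d]$, where
$$
d=\begin{cases}
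(q-1)^2&\text{if }r=2\text{ and }s=q\in\{3,5\},\\
(q+1-s)q^{2r-2}-\min\{s,\,q+1-s\}\,q^{r-1}&\text{otherwise.}
\end{cases}
$$
\end{thm}

\begin{proof}
The first case follows from Lemma \ref{Eps} with $\varepsilon=0$ and from Example \ref{Sporadic}. In the second case the stated value is $D$. It is attained by Proposition \ref{Upper}, and it is a lower bound by Lemmas \ref{Reduce}, \ref{Three1}, \ref{Three2} and \ref{Three3}.
\end{proof}

\section{Rational points of hypersurface sections}\label{SecGeo}

In geometric terms, Theorems \ref{ThmHyp}, \ref{ThmEll} and \ref{ThmPar} read as follows.

\begin{cor}[Maximum number of points of a section of degree $s$]\label{Geo}
Let $\Q\subset\P^n$ be a smooth quadric with $n\geq4$. Let $X$ be its intersection with a hypersurface over $\F_q$ of degree $s\leq q$ not containing $\Q$. Outside the two cases below,
$$
\sharp X(\F_q)\leq\sharp\Q(\F_q)-D,
$$
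with equality for a suitable union of $s$ hyperplanes through a subspace of codimension two.
\begin{enumerate}[(i)]
\item If $\Q$ is the Klein quadric and $s=\sqrt q+1$, the maximum is $\sharp\Q(\F_q)-q(q-\sqrt q)(q^2-\sqrt q)$.
\item If $n=4$ and $s=q$ is $3$ or $5$, the maximum is respectively $36$ or $140$.
\end{enumerate}
\end{cor}

\begin{rem}
For $s>q$, the form $x_1^{s-q}y_1(x_1^{q-1}-y_1^{q-1})$ vanishes at every rational point of $\Q$ without vanishing on $\Q$, so the maximum is $\sharp\Q(\F_q)$. The point counting problem is thus settled in all degrees. For $s>q$, the minimum distance of $C_\Q(s)$ is a different question, since it concerns the sections which miss at least one rational point. We do not determine it here.
\end{rem}

\end{document}
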